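\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\bbbc}{{\mathbb C}}
\newcommand{\bbbz}{{\mathbb Z}}
\newcommand{\ten}{\otimes}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}

\title{On the noncommutative Brown--Douglas--Fillmore theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when an essentially normal operator on the standard Hilbert module over a separable unital $C^*$-algebra $\A$ is a compact perturbation of a normal operator. If $\A$ is $\Z$-stable, or is built from matrix algebras and simple $\Z$-stable algebras over finite dimensional base spaces, then the Breuer indices are the only obstruction. In particular, for strongly continuous families over a finite dimensional compact metric space the question is decided pointwise, whatever the index bundle is. We apply this to Toeplitz operators and the noncommutative spectral flow, and we find the possible indices of normal Fredholm operators.
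\end{abstract}

\section{Introduction}

An operator $T$ is called essentially normal if $T^*T-TT^*$ is compact. By the theorem of Brown--Douglas--Fillmore \cite{bdf} such an operator on a separable Hilbert space is the sum of a normal and a compact operator if and only if $T-\lambda$ has index zero whenever it is Fredholm. Analytic $K$-homology grew out of this result. The index and its relatives have since been carried over to the standard Hilbert module $H_{\A}$ over a $C^*$-algebra $\A$; see \cite{wa} for the relative index of projections and the spectral flow. In this paper we carry over the theorem itself.

The answer differs from the one suggested by the selfadjoint theory. There the entire odd index class in $K_1(\A)$ obstructs the existence of a spectral section \cite{mp}\cite{wa}. But a normal Fredholm operator on $H_{\A}$ may have a nonzero index in $K_0(\A)$. This phenomenon underlies Segal's model of connective $K$-theory \cite{se} and the AF embeddings of Elliott--Loring \cite{el}. What does vanish for a normal operator is the real valued index in the sense of Breuer \cite{br} attached to a trace, or more generally a quasitrace, on $\A$. This index may be defined at points $\lambda$ where $T-\lambda$ is not Fredholm over $\A$.

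Our main result is the converse: \emph{an essentially normal operator on $H_{\A}$ is the sum of a normal and a compact operator if and only if all its Breuer indices vanish.} We prove it for two classes of separable unital $C^*$-algebras. The first consists of all algebras absorbing the Jiang--Su algebra $\Z$ (Theorem \ref{mainZ}). Simplicity, exactness and the universal coefficient theorem are not assumed. The second consists of iterated fields over finite dimensional spaces (Theorem \ref{mainfam}). It contains $C(X)$ for finite dimensional $X$ and the group $C^*$-algebras of crystallographic groups and of the Heisenberg group. For this class we also show that the normal compact perturbations form a weakly contractible space.

For a family of operators the result says that a continuous normal compact perturbation exists as soon as one exists at each point. As in \cite{wa} the family only has to be $*$-strongly continuous, so the essential spectrum may jump. For a Toeplitz operator over $\A$ it says that only the traces of the noncommutative spectral flow obstruct normality.

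Extension theory over $\A$, as developed by Pimsner--Popa--Voiculescu \cite{ppv} and Kasparov \cite{ka}, answers a different question. It allows a trivial extension to be added and requires the spectrum of the normal operator to stay inside the essential spectrum. Extensions of commutative algebras by certain simple algebras were classified without stabilization by Lin \cite{li2}. Closest to our method is the approach to the classical theorem through almost commuting operators, due to Berg--Davidson \cite{bd}, Lin \cite{li1} and Friis--R\o rdam \cite{fr1}\cite{fr2}, and made quantitative by Kachkovskiy--Safarov \cite{ks}. It applies to one-parameter families of matrices as well, see \cite{ls}. That approach requires $T-\lambda$ to be close to invertible elements, which fails whenever the index in $K_0(\A)$ is nonzero.

From \cite{fr1} we take the idea of cutting holes into the spectrum and retracting what remains onto a graph. In \cite{wa} the spectral flow is defined for paths that can be made invertible only locally on the base. In the same spirit we show in \S\ref{patch} that it is enough to cut the holes locally. Different charts use different points of the plane, so that no compatibility between the charts is needed. A $\Z$-stable algebra has in general no base space. In \S\ref{pump} we construct an approximately central one, over which every relative index with vanishing traces becomes locally trivial. Strongly continuous families are treated with Michael's selection theorem.

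The criterion does not hold for every $C^*$-algebra; we give an AF counterexample in \S\ref{appl}. We do not decide it for infinite dimensional base spaces or for the reduced $C^*$-algebras of free groups.

\tableofcontents

\section{Breuer--Fredholm operators on Hilbert $C^*$-modules}

Ideals are closed and two-sided, and compact spaces are metrizable. For an element $x$ of a $C^*$-algebra $B$ we put
$$\nu(x):=\|x^*x-xx^*\| \ .$$
We write $\her(a)$ for the hereditary subalgebra generated by $a\ge 0$, $B^+$ for $B$ with a new unit adjoined, and $B_\infty$ for $\ell^\infty(B)/c_0(B)$. The algebra $B$ is embedded in $B_\infty$ by constant sequences.

We will often use the following consequence of the existence of quasicentral approximate units. If $x$ is normal modulo an ideal $I$, then there are positive contractions $e\in I$ for which $\nu((1-e)x)$ is arbitrarily small.

\subsection{Quasitraces and the relative index}

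By a quasitrace we mean a lower semicontinuous $2$-quasitrace $\tau:B_+\to[0,\infty]$. Thus $\tau(x^*x)=\tau(xx^*)$, $\tau$ is additive on commuting elements, and $\tau$ extends to matrices over $B$ with the same properties. The following facts are standard \cite{bh}\cite{ers}\cite{ha}.
\begin{itemize}
\item[(Q1)] The formula $d_\tau(a)=\lim_n\tau(a^{1/n})$ identifies quasitraces with functionals on the Cuntz semigroup. Hence a quasitrace on a hereditary subalgebra $D\subset B$ extends to $B$: the Cuntz semigroup of $D$ is an ideal in that of $B$, and one assigns the value $\infty$ outside this ideal. A quasitrace is bounded on $\her(a)$ if and only if $d_\tau(a)<\infty$.
\item[(Q2)] A bounded quasitrace on $D$ extends to a bounded quasitrace on $D^+$. Its limit along a free ultrafilter is a quasitrace on the ultrapower of $D$.
\end{itemize}
Bounded quasitraces on exact $C^*$-algebras are traces \cite{ha}.

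Let $\tau$ be a quasitrace on a unital $C^*$-algebra $B$. The set
$$J_\tau:=\{b\in B~|~d_\tau((|b|-t)_+)<\infty \mbox{ for all } t>0\}$$
is an ideal.

\begin{ddd}
An element $x\in B$ is {\rm $\tau$-Fredholm} if it is invertible modulo $J_\tau$. In this case $\gamma_\tau(x)\in(0,\infty]$ denotes the reciprocal of the norm of its inverse in $B/J_\tau$, and
$$\ind_\tau(x):=\tau(f(|x|))-\tau(f(|x^*|)) \ ,$$
where $f\ge0$ is continuous with $f(0)=1$ and with compact support in $[0,\gamma_\tau(x))$.
\end{ddd}

Here $d_\tau$ is finite on $f(|x|)$ and $f(|x^*|)$. The choice of $f$ is irrelevant since $\tau(g(|x|))=\tau(g(|x^*|))$ for $g\ge0$ with $g(0)=0$. The index vanishes if $x$ is normal or invertible.

Let $q=\diag(0,1)$, let $\tau$ be a bounded quasitrace on $D^+$ and let $p\in q+M_2(D)$ be a projection. Since $p=pqp+p(1-q)p$ and $q=qpq+q(1-p)q$ are sums of commuting elements,
\begin{equation}\label{rel}
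\ind_\tau(p,q):=\tau(p)-\tau(q)=\tau\bigl((1-q)p(1-q)\bigr)-\tau\bigl(q(1-p)q\bigr) \ .
\end{equation}
So this relative index depends only on $\tau|_D$. It does not change when $p$ is replaced by another such projection at distance less than $1$.

For $x\in B$ and $r>0$ define
$$y_r(x)=x\max(|x|,r)^{-1},\qquad c_r(x)=\begin{pmatrix}(1-y_r(x)^*y_r(x))^{1/2}\\ y_r(x)\end{pmatrix},\qquad p_r(x)=c_r(x)c_r(x)^* \ .$$
The column $c_r(x)$ is an isometry, so $p_r(x)$ is a projection. With $f_r(t)=(1-t^2/r^2)_+$ the entries of $p_r(x)-q$ lie in $\her(f_r(|x|)+f_r(|x^*|))$. If $x$ is $\tau$-Fredholm, then (\ref{rel}) gives
\begin{equation}\label{indrel}
\ind_\tau(x)=\ind_\tau(p_r(x),q) \qquad\mbox{for } r<\gamma_\tau(x) \ .
\end{equation}

\begin{lem}\label{const}
The function $\ind_\tau$ is locally constant on the set of $\tau$-Fredholm elements. Hence $\ind_\tau(x)$ is unchanged by perturbations in $J_\tau$ and by perturbations of norm less than $\gamma_\tau(x)$.
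\end{lem}

\begin{proof}
Fix $r<\gamma_\tau(x)$. For $x'$ near $x$ we have $r<\gamma_\tau(x')$ and $\|p_r(x)-p_r(x')\|<1$. Both projections lie in $q+M_2(D)$, where $D$ is the hereditary subalgebra generated by $f_r(|x|)$, $f_r(|x^*|)$, $f_r(|x'|)$ and $f_r(|x'^*|)$. Since $\tau$ is bounded on $D$, the assertion follows from (\ref{indrel}).
\end{proof}

\begin{lem}\label{ideal}
Let $B$ be separable and let $\tau,\tau'$ be quasitraces with $d_{\tau'}\le d_\tau$ which agree on an ideal $I$. If $x$ is normal modulo $I$ and $\tau$-Fredholm, then it is $\tau'$-Fredholm and $\ind_{\tau'}(x)=\ind_\tau(x)$.
\end{lem}

\begin{proof}
We have $J_\tau\subset J_{\tau'}$. For $r<\gamma_\tau(x)$ let $a=f_r(|x|)$, $b=f_r(|x^*|)$ and $D=\her(a+b)$. Both quasitraces are bounded on $D$, and $a-b\in D\cap I$. A quasicentral approximate unit of $D\cap I$ defines an element $e$ of the ultrapower which commutes with $D$ and satisfies $(1-e)a=(1-e)b$. By (Q2) we get $\tau(a)-\tau(b)=\tau(ea)-\tau(eb)$, and likewise for $\tau'$. The right hand side depends only on the restriction of the quasitrace to $D\cap I$.
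\end{proof}

\subsection{Operators on $H_{\A}$}

From now on $\A$ is a separable unital $C^*$-algebra. We write $B(H_{\A})$ for the adjointable and $K(H_{\A})$ for the compact operators on $H_{\A}$.

A quasitrace $\tau$ on $\A$ with $\tau(1)=1$ extends uniquely to $K(H_{\A})$. Let $h\in K(H_{\A})$ be strictly positive. For $a\in B(H_{\A})_+$ the number $d_\tau(aha)$ is the $\tau$-dimension of the Hilbert module $\overline{aH_{\A}}$. Together with its analogue for matrices it is a lower semicontinuous dimension function. It therefore defines a quasitrace $\bar\tau$ on $B(H_{\A})$, which extends $\tau$ and satisfies $K(H_{\A})\subset J_{\bar\tau}$. If $\tau$ is a trace, then $\ind_{\bar\tau}$ is Breuer's index in the associated semifinite von Neumann algebra.

\begin{ddd}
The {\rm Breuer indices} of $T\in B(H_{\A})$ are the numbers $\ind_{\bar\tau}(T-\lambda)$, where $\tau$ is a normalized quasitrace on $\A$ and $\lambda\in\bbbc$ is such that $T-\lambda$ is $\bar\tau$-Fredholm.
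\end{ddd}

By Lemma \ref{const} the Breuer indices are invariant under compact perturbations. In particular they vanish for the sum of a normal and a compact operator. A Fredholm operator $F$ on $H_{\A}$ has a compact perturbation with closed range and with finitely generated projective kernel and cokernel \cite{min}. Hence
\begin{equation}\label{mf}
\ind_{\bar\tau}(F)=\tau(\ind F), \qquad \ind F\in K_0(\A) \ .
\end{equation}

\begin{lem}\label{alltr}
Let $T\in B(H_{\A})$ be essentially normal with vanishing Breuer indices. Let $B\subset B(H_{\A})$ be a separable $C^*$-subalgebra containing $1$, $T$ and $K(H_{\A})$, and let $\tau$ be a quasitrace on $B$ with $K(H_{\A})\subset J_\tau$. Then $\ind_\tau(T-\lambda)=0$ whenever $T-\lambda$ is $\tau$-Fredholm.
\end{lem}

\begin{proof}
The restriction of $\tau$ to the corner $\A\subset K(H_{\A})$ is bounded, so it is zero or a multiple of a normalized quasitrace. Let $\tau'$ be the restriction to $B$ of its extension described above. It agrees with $\tau$ on $K(H_{\A})$, and $d_{\tau'}(a)=d_\tau(aha)\le d_\tau(a)$. Now apply Lemma \ref{ideal}.
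\end{proof}

\section{Local invertibility and normal elements}
\label{patch}

Let $Y$ be a compact space. A unital $C(Y)$-algebra is a $C^*$-algebra $C$ with a unital homomorphism from $C(Y)$ to its centre. For closed $F\subset Y$ let $C_F=C/C_0(Y\setminus F)C$. A relation holds \emph{over $F$} if it holds in $C_F$. The image of $x$ in the fibre $C_y$ is denoted by $x_y$. The function $y\mapsto\|x_y\|$ is upper semicontinuous, and its maximum on $F$ is the norm of $x$ in $C_F$. We regard the zero algebra as unital.

We need a substitute for the functional calculus on elements which are not normal. For each $g\in C(\bbbc)$ choose a lift of the restriction of $g$ to $\{|z|\le3\}$ to the universal unital $C^*$-algebra generated by one element of norm at most $3$. This defines an element $g[x]$ whenever $\|x\|\le3$. The operation commutes with unital homomorphisms, and $g[x]=g(x)$ if $x$ is normal.

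\subsection{Graphs and holes}

\begin{lem}\label{graph}
Let $G\subset\bbbc$ be a finite graph and let $\pi_n:C_n\to D_n$ be surjections of unital $C^*$-algebras. Let $x_n\in C_n$ with $\|x_n\|\le3$. Assume that each $\pi_n(x_n)$, as well as the class of $(x_n)$ in $\prod C_n/\bigoplus C_n$, is normal with spectrum in $G$. Then for large $n$ there are normal elements $x_n'\in x_n+\ker\pi_n$ with $\|x_n'-x_n\|\to0$.
\end{lem}

\begin{proof}
Let $x=(x_n)$, $J=\bigoplus\ker\pi_n$ and $E=C^*(1,x)+J\subset\prod C_n$. The ideal $J$ contains $x^*x-xx^*$ and contains $g[x]$ for each $g$ vanishing on $G$. So $x$ defines a homomorphism $C(G)\to E/J$. Since $C(G)$ is semiprojective \cite{lo}\cite{st}, this homomorphism lifts to $E/\bigoplus_{n\le k}\ker\pi_n$ for some $k$.
\end{proof}

We call a unitary $u$ an \emph{$r$-phase} of $x$ if $u|x|g(|x|)=xg(|x|)$ for all continuous $g$ vanishing on $[0,r]$. In this case the invertible element $u\max(|x|,r)$ is within $2r$ of $x$. Conversely, if $\dist(x,\GL(C))<r$, then $x$ has an $r$-phase in $C$ by a theorem of R\o rdam \cite{ro}, see also \cite{pe}.

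Let $\rho>0$ and let $\Lambda\subset\bbbc$ be a finite set of points at mutual distance at least $5\rho$. Define $\kappa(s)=\min(\rho,(2\rho-s)_+)$. Let $\psi\in C(\bbbc)$ be given by
$$\psi(\lambda+se^{i\alpha})=\lambda+2(s-\rho)_+e^{i\alpha} \qquad (\lambda\in\Lambda,~0\le s\le2\rho)$$
and by $\psi(z)=z$ elsewhere.

\begin{lem}\label{holes}
Let $T$ be normal. Let $t$ and $b_\lambda$, $\lambda\in\Lambda$, be numbers in $[0,1]$, with $t=1$ unless all $b_\lambda$ vanish. Whenever $b_\lambda>0$ let $u_\lambda$ be a $\rho$-phase of $T-\lambda$. Then
$$\tilde T=(1-t)T+t\psi(T)+\sum_{b_\lambda>0}b_\lambda u_\lambda\,\kappa(|T-\lambda|)$$
is normal, $\|\tilde T-T\|\le2\rho$, and for each $\lambda\in\Lambda$ the spectrum of $\tilde T$ misses the open disc of radius $b_\lambda\rho$ about $\lambda$.
\end{lem}

\begin{proof}
This is clear if all $b_\lambda$ vanish, so let $t=1$. In a faithful representation let $E_\lambda$ be the spectral projection of $T$ for $\{|z-\lambda|\le\rho\}$. On the range of $1-E_\lambda$ the unitary $u_\lambda$ equals $(T-\lambda)|T-\lambda|^{-1}$, hence it commutes with $E_\lambda$. On the range of $E_\lambda$ we have $\tilde T=\lambda+b_\lambda\rho u_\lambda$. On the range of $1-\sum E_\lambda$ the operator $\tilde T$ is a function of $T$. For $\rho<s\le2\rho$ this function sends $\lambda+se^{i\alpha}$ to $\lambda+s'e^{i\alpha}$, where
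$$s'=2(s-\rho)+b_\lambda(2\rho-s)\in[b_\lambda\rho,2\rho] \ ,$$
and it is the identity outside the discs of radius $2\rho$. All assertions follow.
\end{proof}

\subsection{Patching}

\begin{prop}\label{central}
For $\ve>0$ and $d\ge0$ there are $\delta>0$ and a finite set $\Lambda\subset\{|z|\le3\}$ with the following property. Let $C$ be a unital $C(Y)$-algebra with $\dim Y\le d$, and let $F,Z\subset Y$ be closed with $F$ in the interior of $Z$. Let $T\in C$ be normal over $Z$ with $\|T\|\le2$, $\nu(T)\le\delta$ and
$$\dist(T_y-\lambda,\GL(C_y))<\delta \qquad (y\in Y,~\lambda\in\Lambda) \ .$$
Then there is a normal $N\in C$ with $\|N-T\|\le\ve$ and $N=T$ over $F$.
\end{prop}

\begin{proof}
Assume $\ve\le1$. Put $\ell=2^{-d-2}\ve$, $\rho=\ell/(5(d+1))$ and
$$\Lambda_c=\ell(\bbbz+i\bbbz)+\frac{c\ell}{d+1}, \qquad c=0,\dots,d \ .$$
Let $\Lambda$ consist of the points of $\bigcup_c\Lambda_c$ of modulus at most $3$.

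For nonempty $S\subset\{0,\dots,d\}$ let $\Lambda_S=\bigcup_{c\in S}\Lambda_c$ and $P_S=\{z~|~\dist(z,\Lambda_S)\ge\rho/2\}$. The Voronoi cell of a point $\lambda\in\Lambda_S$ is a convex polygon contained in the disc of radius $\ell$ about $\lambda$. Define $R_S\in C(\bbbc)$ on this cell by
$$R_S(\lambda+s(\zeta-\lambda))=\lambda+\min(1,4\ell s/\rho)(\zeta-\lambda) \ ,$$
where $\zeta$ lies on the boundary of the cell and $s\in[0,1]$. Let $G_S$ be the finite graph formed by the boundaries of the cells that meet $\{|z|\le3\}$. Then $|R_S(z)-z|\le\ell$. If $z\in P_S$, the segment from $z$ to $R_S(z)$ lies in $P_S$. If $|z|\le3$ and $\dist(z,\Lambda_S)\ge\rho/4$, then $R_S(z)\in G_S$.

It suffices to consider a sequence of data $C_n,Y_n,F_n,Z_n,T_n$ with $\nu(T_n)\to0$ and with the distances to the invertibles less than $\rho$, and to find $N$ for all large $n$. We mostly omit the index $n$. Choose points $y_n\in Y_n$ along a subsequence such that the finitely many scalar functions $t,b_c,\phi_S$ introduced below converge at these points. We call $\prod(C_n)_{y_n}/\bigoplus(C_n)_{y_n}$ a \emph{limit fibre}, and say that it lies over $K=(K_n)$ if $y_n\in K_n$. Asymptotic norm estimates, and hence asymptotic normality and the location of the asymptotic spectrum, can be checked in limit fibres.

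(1) \emph{Cutting holes.} Let $Y'$ be the complement of the interior of $Z$. Choose $t\in C(Y,[0,1])$ with $t=0$ on $F$ and $t=1$ on a neighbourhood $W$ of $Y'$. By upper semicontinuity each point of $Y'$ has a closed neighbourhood in $W$ over which $T-\lambda$ has distance less than $\rho$ from the invertibles for all $\lambda\in\Lambda$. Over this neighbourhood each $T-\lambda$ has a $\rho$-phase.

Since $\dim Y\le d$, every finite open cover of $Y$ has a finite open refinement which is the union of $d+1$ families of disjoint sets. So there are finitely many functions $b_{c,i}\in C(Y,[0,1])$, $c=0,\dots,d$, each supported in one of these neighbourhoods, such that the supports are disjoint for fixed $c$ and such that the functions $b_c=\sum_ib_{c,i}$ satisfy $\max_cb_c=1$ on $Y'$. For $\lambda\in\Lambda\cap\Lambda_c$ let $u_{\lambda,i}\in C$ be a contraction which is a $\rho$-phase of $T-\lambda$ over $\supp b_{c,i}$. Set
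$$x^{(0)}=(1-t)T+t\psi[T]+\sum_c\sum_{\lambda\in\Lambda\cap\Lambda_c}\sum_ib_{c,i}\,u_{\lambda,i}\,\kappa(|T-\lambda|) \ .$$
Then $x^{(0)}=T$ over $F$. Lemma \ref{holes} applies in the fibres over $Z$ and in all limit fibres. Hence $x^{(0)}$ is normal over $Z$, and in each limit fibre it is normal and within $2\rho$ of $T$.

(2) \emph{A cover indexed by sets of colours.} For nonempty $S\subset\{0,\dots,d\}$ let
$$V_S=\{y~|~b_c(y)>\tfrac12 \mbox{ and } b_c(y)>b_{c'}(y) \mbox{ for all } c\in S,~c'\notin S\} \ .$$
These open sets cover $Y'$ and do not meet $F$. If $V_S\cap V_{S'}\ne\emptyset$, then one of $S,S'$ contains the other. Choose closed sets $F_S\subset V_S$ covering $Y'$ and functions $\phi_S\in C(Y,[0,1])$ with $\phi_S=1$ on $F_S$ and support $K_S\subset V_S$. Enumerate the sets $S$ as $S_1,S_2,\dots$ in order of nonincreasing cardinality, and put $Z^{(j)}=Z\cup F_{S_1}\cup\dots\cup F_{S_j}$.

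We construct elements $x^{(j)}$, for large $n$, with the following properties:
\begin{itemize}
\item[(a)] In each limit fibre $x^{(j)}$ is normal and within $(j+1)\ell$ of $T$.
\item[(b)] $x^{(j)}$ is normal over $Z^{(j)}$ and equals $T$ over $F$.
\item[(c)] For $i>j$ the spectrum of $x^{(j)}$ in each limit fibre over $K_{S_i}$ lies in $P_{S_i}$.
\end{itemize}
For $j=0$ they hold by (1) and Lemma \ref{holes}. By (a) all norms are eventually at most $3$. For $j=2^{d+1}-1$ we have $Z^{(j)}=Y$ and $(j+1)\ell=\ve/2$, so $N=x^{(j)}$ is as required.

(3) \emph{The induction step.} Let $S=S_{j+1}$ and
$$x=(1-\phi_S)x^{(j)}+\phi_SR_S[x^{(j)}] \ .$$
This element satisfies (a) for $j+1$ and (b) for $j$. To check (c), consider a limit fibre over $K_{S_i}$ with $i>j+1$. If $\phi_S$ tends to zero there, nothing has changed. Otherwise the limit fibre lies over $K_S$ as well, hence $S_i\subset S$, and the spectrum of $x$ lies in $P_S\subset P_{S_i}$.

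In limit fibres over $F_S$ the spectrum of $x$ lies in $G_S$. Over $F_S\cap Z^{(j)}$ the element $x^{(j)}$ is normal, and by (c) its spectrum eventually has distance at least $\rho/4$ from $\Lambda_S$. So over this set $x$ is normal with spectrum in $G_S$. Apply Lemma \ref{graph} to $C_{F_S}\to C_{F_S\cap Z^{(j)}}$. It provides a correction in the kernel of this map, of norm tending to zero, which makes $x$ normal over $F_S$. The kernel is the image of $C_0(Y\setminus Z^{(j)})C$. Lift the correction to this ideal without increasing its norm, and add it to $x$. The result is $x^{(j+1)}$.
\end{proof}

\subsection{Perturbations in an ideal}

\begin{ddd}
An element $T$ of a unital $C^*$-algebra $B$ is {\rm locally $\delta$-invertible in dimension $d$} if for each finite set $\Lambda\subset\{|z|\le3\}$ there is a separable unital $C^*$-subalgebra $C\subset B_\infty$ containing $T$ which is a $C(Y)$-algebra with $\dim Y\le d$ and satisfies $\dist(T_y-\lambda,\GL(C_y))<\delta$ for all $y\in Y$ and $\lambda\in\Lambda$.
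\end{ddd}

\begin{prop}\label{step}
For $\ve>0$ and $d\ge0$ there is $\delta>0$ with the following property. Let $I$ be an ideal in a unital $C^*$-algebra $B$. Let $T\in B$ be normal modulo $I$ and locally $\delta$-invertible in dimension $d$, with $\|T\|\le2$ and $\nu(T)\le\delta$. Then there are $k_n\in I$ with $\|k_n\|\le\ve$ and $\nu(T+k_n)\to0$.
\end{prop}

\begin{proof}
Take $\delta$ and $\Lambda$ from Prop.\ \ref{central} for the dimension $d+1$, and let $C$ be as in the definition. Using a quasicentral approximate unit we find a positive contraction $e\in I_\infty$ which commutes with $C$ and satisfies $(1-e)(T^*T-TT^*)=0$. Then $C'=C^*(C,e)$ is a $C(Y\times[0,1])$-algebra, with $e$ as the second coordinate. Its fibres are quotients of those of $C$, and $T$ is normal over $Y\times[0,\frac12]$. Prop.\ \ref{central} with $F=Y\times\{0\}$ yields a normal $N$ with $\|N-T\|\le\ve$ and $N-T\in\overline{eC'}\subset I_\infty$. Let $(k_n)$ be a lift of $N-T$ of the same norm.
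\end{proof}

\section{Local triviality of the relative index}
\label{pump}

We use the following properties of the Jiang--Su algebra \cite{js}\cite{tw}. It is simple and $\Z\cong\Z\ten\Z\cong\Z^{\ten\infty}$. For coprime $m,m'$ it contains a unital copy of
$$Z_{m,m'}=\{f\in C([0,1],M_m\ten M_{m'})~|~f(0)\in M_m\ten1,~f(1)\in1\ten M_{m'}\} \ .$$
Let $B$ be separable, unital and $\Z$-stable. Then so are its corners. There are unital homomorphisms $\theta_n:B\ten\Z\to B$ with $\theta_n(b\ten1)\to b$. Every separable subalgebra of $B_\infty$ commutes with a unital copy of $\Z$.

By a theorem of Jiang \cite[Theorem 1]{ji}, two full projections $P,Q$ over a unital $\Z$-stable algebra are equivalent if they have the same class in $K_0$, and $P$ is equivalent to a subprojection of $Q$ if $\tau(P)<\tau(Q)$ for all normalized quasitraces $\tau$.

The next lemma moves the class $[P]-[Q]$ along a chain of $L$ sites. Through the $j$-th link passes $j$ times this class. Since its traces vanish, it fits into matrices of a size independent of $j$. Let $\zeta_L=\sum_{j=1}^Le^{2\pi ij/L}e_{jj}\in M_L$.

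\begin{lem}\label{chain}
Let $E$ be a unital $\Z$-stable $C^*$-algebra with a tracial state. Let $P,Q\in M_2(E)$ be projections such that $Q$ is full and $\tau(P)=\tau(Q)$ for all normalized quasitraces $\tau$. For each $L$ there is a partial isometry $V\in M_5(E)\ten M_L$ with $\|[V,1\ten\zeta_L]\|\le2\pi/L$ and
$$V^*V-(P\oplus1_3)\ten1\in M_5(E)\ten e_{LL},\qquad VV^*-(Q\oplus1_3)\ten1\in M_5(E)\ten e_{11} \ .$$
\end{lem}

\begin{proof}
For $j\ge0$ the sum of $j$ copies of $Q$ is equivalent to a subprojection of the sum of $1$ and $j$ copies of $P$. Adding $1$ to the complement gives a full projection of class $2[1]+j([P]-[Q])$. Its traces equal $2$, so it is equivalent to a projection $r_j\in M_3(E)$. For $j\ge1$ the projections
$$P\oplus(1_3-r_j)\oplus r_{j-1} \qquad\mbox{and}\qquad Q\oplus1_3$$
are full and have the same class. Hence there are partial isometries $a_j,b_j\in M_5(E)$ with
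$$a_j^*a_j=P\oplus(1_3-r_j),\qquad b_j^*b_j=0\oplus r_{j-1},\qquad a_ja_j^*+b_jb_j^*=Q\oplus1_3 \ .$$
We have $a_j^*b_j=0$ and $a_jb_{j+1}^*=0$. It follows that
$$V=\sum_{j=1}^La_j\ten e_{jj}+\sum_{j=2}^Lb_j\ten e_{j,j-1}$$
has the required properties.
\end{proof}

The summand $1_3$ will be removed with the following lemma.

\begin{lem}\label{destab}
For $r>0$ there is $\eta>0$ with the following property. Let $C$ be a unital $C^*$-algebra, $x\in C$ with $\|x\|\le5$, and $U\in M_4(C)$ a contraction. Assume that
$$\nu(x),\quad\|U^*U-1\|,\quad\|UU^*-1\|,\quad\|(U-(y_r(x)\oplus1_3))(|x|-3r)_+\|$$
are at most $\eta$. Then $\dist(x\ten1_m,\GL(M_m(C)))<7r$ for $m=4$ and $m=9$.
\end{lem}

\begin{proof}
By passing to the product modulo the sum of a sequence of counterexamples, it is enough to prove the bound $6r$ when the four quantities vanish. The loop $\diag(\zeta^{1-m},\zeta,\dots,\zeta)$, $|\zeta|=1$, is contractible in $U(m)$. So there is a continuous $\Theta:\bbbc\to U(m)$ which for $|z|\ge3r$ equals this matrix with $\zeta=z/|z|$. In a faithful representation $U$ equals $x|x|^{-1}\oplus1_3$ on the spectral subspace $\{|x|>3r\}$. Therefore the unitary $(U\oplus1_{m-4})^m\,\Theta(x)$ is a $3r$-phase of $x\ten1_m$.
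\end{proof}

For an element $T$ of a unital $C^*$-algebra $B$ define
$$\omega(T):=\sup\{\gamma_\tau(T-\lambda)~|~T-\lambda\mbox{ is $\tau$-Fredholm and }\ind_\tau(T-\lambda)\ne0\} \ .$$
The supremum is taken over all $\lambda\in\bbbc$ and all quasitraces $\tau$ on $B$, and $\sup\emptyset=0$.

\begin{prop}\label{locinv}
For $\rho>0$ there is $\delta>0$ with the following property. Let $B$ be separable, unital and $\Z$-stable. Let $\Lambda\subset\{|z|\le3\}$ be finite, and let $T_1,\dots,T_k\in B$ satisfy $\|T_i\|\le2$, $\nu(T_i)\le\delta$ and $\omega(T_i)\le\delta$. Then there is a separable $C(S^3)$-algebra $C$ with $B\subset C\subset B_\infty$ such that
$$\dist((T_i)_y-\lambda,\GL(C_y))<\rho \qquad (y\in S^3,~\lambda\in\Lambda,~i=1,\dots,k) \ .$$
In particular each $T_i$ is locally $\rho$-invertible in dimension $3$.
\end{prop}

\begin{proof}
Let $r=\rho/7$ and let $x$ be one of the elements $T_i-\lambda$. We write $a\approx b$ if $\|a-b\|$ tends to zero with $\delta$, uniformly in $B$ and $x$. By the sequence argument used in the previous proof, this holds for any two expressions in $x$ built by continuous functional calculus which agree for normal $x$.

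(1) \emph{The projections.} Let $D=\her((3r-|x|)_+)$ and $p=p_r(x)$. Let $g_0$ be a function with values in $[0,1]$ that equals $1$ on $[0,r]$ and vanishes on $[2r,\infty)$. Then $q+g_0(|x|)(p-q)g_0(|x|)\approx p$. Functional calculus gives a projection $P\in q+M_2(D)$ with $P\approx p$.

Let $\tau$ be a bounded quasitrace on $D$, extended to $B$ by (Q1). Modulo $J_\tau$ we have $x^*x\ge9r^2$, hence $xx^*\ge4r^2$ if $\delta\le5r^2$. So $x$ is $\tau$-Fredholm with $\gamma_\tau(x)\ge2r$, and $\ind_\tau(x)=0$ if also $\delta<2r$. The quasitrace is bounded on $\her((3r-|x|)_++f_r(|x^*|))$, which contains the entries of $P-q$ and $p-q$. For small $\delta$ we have $\|P-p\|<1$, and (\ref{indrel}) gives
$$\ind_\tau(P,q)=\ind_\tau(p,q)=0 \ .$$
By (\ref{rel}) every normalized quasitrace on $E=D^+\ten\Z$ agrees on $P$ and $q$.

(2) \emph{Invertibility over a circle.} Let $L=L(n)\to\infty$ and let $V$ be given by Lemma \ref{chain} for $P$ and $q$. Let $V_0\in M_5(\Z)\ten M_L$ be its image under the character $D^+\to\bbbc$. We map $D^+$ unitally to $B$ and regard $V,V_0$ as matrices over
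$$\prod_n(B\ten\Z\ten M_{L(n)})\Big/\bigoplus_n(B\ten\Z\ten M_{L(n)}) \ .$$
The unitary $\zeta=(\zeta_{L(n)})$ commutes with $B$ and with their entries. So $B$, $\zeta$ and these entries generate a $C(S^1)$-algebra. The error terms in Lemma \ref{chain} are annihilated by $\zeta-1$. In each fibre except the one at $1$ we therefore have
$$V^*V=P\oplus1_3,\qquad VV^*=V_0^*V_0=V_0V_0^*=q\oplus1_3 \ .$$
Let $J:\bbbc^4\to\bbbc^5$ be the inclusion of the last four coordinates, so that $JJ^*=q\oplus1_3$. In such a fibre put
$$U=J^*V_0^*V(c_r(x)\oplus1_3) \ .$$
Then $U^*U$ and $UU^*$ are within $\|P-p\|$ of $1$. The element $g=(|x|-3r)_+$ annihilates $D$, so $Vg=V_0g$. Moreover $c_r(x)g\approx gc_r(x)$. Hence
$$Ug\approx J^*V_0^*V_0\,g\,(c_r(x)\oplus1_3)=g\,(y_r(x)\oplus1_3)\approx(y_r(x)\oplus1_3)g \ .$$
If $\delta$ is small enough, Lemma \ref{destab} shows that $x\ten1_4$ and $x\ten1_9$ have distance less than $\rho$ from the invertibles in this fibre.

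To cover the point $1$ we add a second copy of $V$ and $V_0$, conjugated by the cyclic shift by $\lfloor L/2\rfloor$. Its error terms are annihilated by $\zeta+1$. We do all this for each of the finitely many elements $x$, with the same $\zeta$. The outcome is a separable $C(S^1)$-algebra containing $B$ in which the estimate holds for all $x$ in all fibres.

(3) \emph{The join of two circles.} Let $C^0$ and $C^1$ be the algebras from (2) for $L(n)=2^n$ and $L(n)=3^n$, with central unitaries $\zeta^0$ and $\zeta^1$. Let $t$ be the coordinate function of $[0,1]$. In the product modulo the sum of the algebras $B\ten\Z\ten Z_{4\cdot2^n,\,9\cdot3^n}$ let $C$ be generated by
$$(1-t)(C^0\ten M_4) \qquad\mbox{and}\qquad t\,(C^1\ten M_9) \ .$$
It contains $B$. The elements $z_0=(1-t)\zeta^0$ and $z_1=t\zeta^1$ are central with $|z_0|+|z_1|=1$, so $C$ is a $C(S^3)$-algebra. At a point $y$ with $z_0(y)\ne0$ the map
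$$C^0\ten M_4\to C_y,\qquad a\mapsto|z_0(y)|^{-1}((1-t)a)_y$$
is a unital homomorphism. It sends $\zeta^0$ to a scalar and $x\ten1_4$ to $x_y$. Thus $\dist(x_y,\GL(C_y))<\rho$. Where $z_1(y)\ne0$ we use $C^1\ten M_9$ instead.

Finally embed each $\Z\ten Z_{4\cdot2^n,\,9\cdot3^n}$ unitally in $\Z$ and apply $\theta_n$. This gives a unital homomorphism $C\to B_\infty$ which is the identity on $B$. Its image is the desired algebra.
\end{proof}

\section{Operators over $\Z$-stable algebras}

The results obtained so far make $\nu$ arbitrarily small by a perturbation in an ideal $I$. To repeat the procedure we have to make $\omega$ small at the same time. This is not automatic, since a perturbation in $I$ can create an index for a quasitrace with $I\not\subset J_\tau$. We prevent this by thickening the spectrum after each step.

The algebra $\Z$ contains a selfadjoint element whose spectrum is an interval. Applying a space-filling curve we get a normal element $w\in\Z$ whose spectrum is the closed unit disc.

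\begin{theorem}\label{lift}
Let $B$ be separable, unital and $\Z$-stable, and let $I$ be the ideal generated by a projection $p_0\in B$. Let $T\in B$ be normal modulo $I$. Then $T+I$ contains a normal element if and only if $\ind_\tau(T-\lambda)=0$ for each quasitrace $\tau$ with $\tau(p_0)<\infty$ and each $\lambda$ for which $T-\lambda$ is $\tau$-Fredholm.
\end{theorem}

\begin{proof}
The condition $\tau(p_0)<\infty$ means that $I\subset J_\tau$. By Lemma \ref{const} the index condition holds for all elements of $T+I$ if it holds for one. In particular it is necessary. For the converse we may assume that $p_0\ne0$ and $\|T\|\le\frac12$.

For $S\in T+I$ let $\sigma(S)$ be the supremum, over all $|\lambda|\le1$ and all ideals $J$ with $p_0\notin J$, of the minimum of the spectrum of $|S-\lambda|$ in $B/J$. Put
$$\mu(S)=\max(\nu(S),\omega(S),\sigma(S)) \ .$$

(1) \emph{There are contractions $S\in T+I$ with arbitrarily small $\mu(S)$.}

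Embed $\Z$ unitally in $p_0Bp_0$ and set
$$S=(1-e)(1-p_0)T(1-p_0)+w \ ,$$
where $e\in(1-p_0)I(1-p_0)$ is a positive contraction chosen such that $\nu(S)$ is small. Since $\Z$ is simple, $\sigma(S)=0$. If $\tau(p_0)=\infty$ and $S-\lambda$ is $\tau$-Fredholm, it follows that $|\lambda|>1$, so $S-\lambda$ is invertible. For the other quasitraces the index vanishes by assumption. Hence $\omega(S)=0$.

(2) \emph{For $0<\ve\le\frac18$ there is $\delta>0$ such that for each $S\in T+I$ with $\|S\|\le2$ and $\mu(S)<\delta$ there are $S_n\in T+I$ with $\|S_n-S\|\le3\ve$ and $\mu(S_n)\to0$.}

By Prop.\ \ref{step} and Prop.\ \ref{locinv} we can choose $\delta\le\ve$ such that there are $k_n\in I$ with $\|k_n\|\le\ve$ for which $N=(S+k_n)$ is normal in $B_\infty$. Choose positive contractions $e_n\in I$ such that $e=(e_n)$ commutes with $B$ and $N$ and acts as a unit on $I$ and on $N-S$. Let $E=C^*(B,N,e)$. Take a unital copy of $\Z$ in $B_\infty$ commuting with $E$, and represent its element $w$ by contractions $w_n$. Define
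$$S_n=S+k_n+2\ve e_nw_n \ .$$
The element $N'=(S_n)=N+2\ve ew$ is normal, so $\nu(S_n)\to0$. We claim:
\begin{itemize}
\item[$(*)$] If $\pi$ is a unital homomorphism on $B_\infty$ with $\pi(p_0)\ne0$, and $\pi(N')-\lambda$ is invertible, then $|\lambda|>1$ and $\lambda$ has distance greater than $2\ve$ from the spectrum of $\pi(N)$.
\end{itemize}

Let $\Sigma\subset\bbbc\times[0,1]$ be the joint spectrum of $\pi(N)$ and $\pi(e)$. Since $\Z$ is simple, these two elements together with $\pi(\Z)$ generate $C(\Sigma)\ten\Z$. So the spectrum of $\pi(N')$ is the union of the closed discs with centre $z$ and radius $2\ve s$ for $(z,s)\in\Sigma$. In particular
\begin{equation}\label{far}
|z-\lambda|>2\ve \qquad\mbox{if } (z,1)\in\Sigma \ .
\end{equation}

Suppose that $|\lambda|\le1$. Since $\sigma(S)<\delta$, the ideal of $B$ generated by $(\delta-|S-\lambda|)_+$ contains $p_0$. Take an irreducible representation of $\pi(E)$ in which $p_0$ is nonzero. There the central element $e$ equals $1$, and the spectrum of $|S-\lambda|$ meets $[0,\delta)$. So the normal operator $N$ has a spectral value $z$ with $|z-\lambda|<\delta+\ve\le2\ve$. This contradicts (\ref{far}). Thus $|\lambda|>1$.

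Now let $(z,s)\in\Sigma$ with $s<1$. There is an irreducible representation of $\pi(E)$ in which $e=s$ and $z$ is an eigenvalue of $N$. It annihilates $I$ and $N-S$, so that $N=T$ there. Hence $|z|\le\frac12$ and $|z-\lambda|>\frac12>2\ve$. Together with (\ref{far}) this proves $(*)$.

We apply $(*)$ to the maps $\pi:B_\infty\to\prod(B/J_n)/\bigoplus(B/J_n)$, where the $J_n$ are ideals with $p_0\notin J_n$ and $n$ runs through a subsequence.

If $\sigma(S_n)$ did not tend to zero, we would obtain such a map and a point $|\lambda|\le1$ for which the normal element $\pi(N')-\lambda$ is bounded below, hence invertible. This is excluded by $(*)$.

Suppose that $\omega(S_n)$ does not tend to zero. Then along a subsequence there are $\tau_n$ and $\lambda_n$ with $\ind_{\tau_n}(S_n-\lambda_n)\ne0$ and with $\gamma_{\tau_n}(S_n-\lambda_n)$ bounded away from zero. The $\lambda_n$ are bounded, so we may assume $\lambda_n\to\lambda$. By the index condition $p_0\notin J_{\tau_n}$. From $(*)$ with $J_n=J_{\tau_n}$ we conclude that $\gamma_{\tau_n}(S+k_n-\lambda_n)>2\ve$ for large $n$. By Lemma \ref{const}
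$$\ind_{\tau_n}(S_n-\lambda_n)=\ind_{\tau_n}(S+k_n-\lambda_n)=\ind_{\tau_n}(S-\lambda_n) \ .$$
The right hand side vanishes since $\gamma_{\tau_n}(S-\lambda_n)>\ve>\omega(S)$. This contradiction proves (2).

(3) Start with an element as in (1) and apply (2) successively with $\ve=2^{-j-3}$, $j\ge1$. At each stage choose $n$ so large that the next stage applies. All elements have norm at most $2$. They converge to a normal element of $T+I$.
\end{proof}

By a theorem of Farah--Szab\'o \cite[Theorem B]{fs}, every separable subset of the multiplier algebra of a separable $\Z$-stable algebra is contained in a separable $\Z$-stable subalgebra. This applies to $B(H_{\A})$ if $\A$ is $\Z$-stable.

\begin{theorem}\label{mainZ}
Let $\A$ be separable, unital and $\Z$-stable. An essentially normal operator $T\in B(H_{\A})$ is the sum of a normal and a compact operator if and only if its Breuer indices vanish.
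\end{theorem}

\begin{proof}
We have already seen that the condition is necessary. Choose a separable $\Z$-stable $B\subset B(H_{\A})$ containing $1$, $T$ and $K(H_{\A})$. The ideal $K(H_{\A})$ is generated by the projection onto the first coordinate. By Lemma \ref{alltr} the index condition of Theorem \ref{lift} holds.
\end{proof}

{\bf Remarks.}
(1) If $\A$ as in the theorem has no normalized quasitrace, then every essentially normal operator on $H_{\A}$ is the sum of a normal and a compact operator.

(2) Let $\A$ be any separable unital $C^*$-algebra and let $T$ be essentially normal with vanishing Breuer indices. Quasitraces on $\A\ten\Z$ restrict to $\A$, so the Breuer indices of $T\ten1$ vanish too. Hence $T\ten1$ is the sum of a normal and a compact operator on $H_{\A\ten\Z}$. This change of coefficients does not affect the $K$-theory.

\section{Families}

\begin{ddd}
Let $d\ge0$. The class ${\mathcal C}_{d,0}$ consists of the finite direct sums of simple separable unital $C^*$-algebras each of which is a matrix algebra or $\Z$-stable. The class ${\mathcal C}_{d,h+1}$ consists of the separable unital $C(X)$-algebras with $X$ compact, $\dim X\le d$ and all fibres in ${\mathcal C}_{d,h}$. A $C^*$-algebra has {\rm finite height} if it belongs to some ${\mathcal C}_{d,h}$.
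\end{ddd}

{\bf Examples.}
(1) The algebra of sections of a bundle of matrix algebras over a finite dimensional compact space has finite height.

(2) So has $C^*(\Gamma)$ if $\Gamma$ contains $\bbbz^n$ as a normal subgroup of finite index. The base is the quotient of the dual torus by $\Gamma/\bbbz^n$, and the fibres are finite dimensional.

(3) The $C^*$-algebra of the integral Heisenberg group has finite height. It is a $C(S^1)$-algebra whose fibres are the rotation algebras. These are either simple and $\Z$-stable, or as in (1).

\medskip

We call $T\in B(H_{\A})$ \emph{admissible} if it is essentially normal and if for each simple quotient $\A'$ of $\A$ the induced operator on $H_{\A'}$ has vanishing Breuer indices. This property passes to compact perturbations and to quotients of $\A$. An essentially normal operator with vanishing Breuer indices is admissible, since quasitraces can be pulled back from $\A'$ to $\A$.

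\begin{prop}\label{unif}
For $d,h,m\ge0$ and $\ve>0$ there is $\delta>0$ with the following property. Let $\A\in{\mathcal C}_{d,h}$ and let $S\in B(H_{\A})$ be admissible. Let $Y$ be compact with $\dim Y\le m$ and let $F\subset Y$ be closed. Let $T:Y\to S+K(H_{\A})$ be a continuous family of contractions with $\nu(T(y))\le\delta$ for all $y$ and with $T(y)$ normal for $y\in F$. Then there is a continuous family $N:Y\to S+K(H_{\A})$ of normal contractions with $N|_F=T|_F$ and $\|N(y)-T(y)\|\le\ve$ for all $y$.
\end{prop}

For the proof we recall Michael's selection theorem \cite[Theorem 1.2]{mi} in the form we need. Let $W$ be compact with $\dim W\le k$. Let $\phi$ be a lower semicontinuous map from $W$ to the nonempty closed subsets of a Banach space. Assume that for each $\ve>0$ there is $\delta>0$ such that, for all $w\in W$ and $j<k$, every map $S^j\to\phi(w)$ with image of diameter less than $\delta$ extends to a map from the ball to $\phi(w)$ with image of diameter less than $\ve$. Then every continuous selection of $\phi$ over a closed subset of $W$ extends to a neighbourhood of that subset.

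\begin{proof}
We use induction on $h$, for all $m$ and $\ve$ simultaneously.

(1) Let $h=0$. We may assume that $\A$ is simple. If $\A$ is a matrix algebra, let $B_0=B(H_{\A})$. Otherwise let $B_0$ be a separable $\Z$-stable subalgebra of $B(H_{\A})$ containing $1$, $S$ and $K(H_{\A})$. Put $B=C(Y,B_0)$ and $I=C_0(Y\setminus F,K(H_{\A}))$. Then $T$ is normal modulo $I$. We show that for given $\rho>0$ every $T'\in T+I$ with $\|T'\|\le2$ is locally $\rho$-invertible in dimension $m+3$, provided that $\nu(T')$ lies below a bound depending only on $\rho$.

In the first case $B_0$ is the algebra of all operators on a Hilbert space. The essentially normal operator $x=T'(y)-\lambda$ is either Fredholm of index zero, or $0$ lies in the essential spectrum of both $|x|$ and $|x^*|$. Either way $x$ has $r$-phases for all $r>0$, so it is a limit of invertibles. Given a finite set $\Lambda$, we can take for $C$ the algebra generated by $C(Y)$, $T'$ and finitely many constant invertible operators.

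In the second case $\omega(T'(y))=0$ in $B_0$. For quasitraces with $K(H_{\A})\subset J_\tau$ this follows from Lemma \ref{alltr}. For the others $J_\tau=0$, since $K(H_{\A})$ is a simple essential ideal, and then $\tau$-Fredholm elements are invertible. Apply Prop.\ \ref{locinv} with $\rho/2$ to a finite $\rho/2$-dense subset of $T'(Y)$, and let $C$ be the resulting algebra. The image of $C(Y)\ten C$ in $B_\infty$ is a $C(Y\times S^3)$-algebra as required.

Thus we can apply Prop.\ \ref{step} repeatedly, with tolerances whose sum is at most $\min(1,\ve/2)$. In the limit we get a normal $N'\in T+I$ with $\|N'-T\|\le\ve/2$. The family $N=N'\max(|N'|,1)^{-1}$ has the required properties.

(2) Assume the assertion for $h$. It is enough to consider a sequence of data $\A_n,Y_n,F_n,T_n$ for $h+1$ with $\sup_y\nu(T_n(y))\to0$, and to find $N_n$ for large $n$ with $\|N_n-T_n\|\to0$. Let $X_n$ be the base of $\A_n$. Then $K_n=K(H_{\A_n})$ is a $C(X_n)$-algebra whose fibre at $x$ is the algebra of compact operators over $(\A_n)_x$. For $R\in B(H_{\A_n})$ we write $R_x$ for the induced operator over $(\A_n)_x$. If $R$ is compact, then $x\mapsto\|R_x\|$ is upper semicontinuous with maximum $\|R\|$.

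Let $W$ be the one-point compactification of $\bigsqcup X_n\times Y_n$. It has dimension at most $d+m$. Define closed subsets of the Banach space $\bigoplus K_n$ by $\phi(\infty)=\{0\}$ and
$$\phi(x,y)=\{k\in K_n~|~(T_n(y)+k)_x\mbox{ is a normal contraction}\},\qquad (x,y)\in X_n\times Y_n \ .$$
Apply the induction hypothesis to the fibres, with a one-point parameter space, and lift the corrections to $K_n$. This shows that $\dist(0,\phi(x,y))\to0$ uniformly for $n\to\infty$. After discarding finitely many $n$ all the sets are nonempty, and $\phi$ is lower semicontinuous at $\infty$.

To prove lower semicontinuity at $(x,y)$, let $k\in\phi(x,y)$, $R=T_n(y)+k$ and $\hat R=R\max(|R|,1)^{-1}$. The operators $R-\hat R$ and $\hat R^*\hat R-\hat R\hat R^*$ are compact and vanish at $x$. So they are small at points $x'$ near $x$. By the induction hypothesis a small compact perturbation of $\hat R_{x'}$, and hence of $R_{x'}$, is a normal contraction. Since $T_n$ is continuous, $\dist(k,\phi(x',y'))$ is small for $(x',y')$ near $(x,y)$.

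Let $g:S^j\to\phi(x,y)$, $j<d+m$, have an image of diameter less than $\eta$. Extend it to a map $G$ from the ball to the convex hull of the image. Then $(T_n(y)+G)_x$ is a family of contractions with $\nu\le4\eta$ which is normal on the sphere. By the induction hypothesis a correction vanishing on the sphere turns it into a family of normal contractions. The norm of the correction tends to zero with $\eta$, uniformly in $n,x,y$. Lift the correction to a $K_n$-valued map of the same norm vanishing on the sphere, and add it to $G$. This extends $g$ within $\phi(x,y)$, with an image of small diameter.

Hence Michael's theorem applies. The zero selection over $\{\infty\}\cup\bigsqcup X_n\times F_n$ extends to a neighbourhood. For large $n$ we get selections $k_n\in C(X_n\times Y_n,K_n)$ which vanish on $X_n\times F_n$ and satisfy $\|k_n\|\to0$. The multiplication $C(X_n)\ten K_n\to K_n$ sends $k_n$ to an element $k_n'\in C(Y_n,K_n)$ with $k_n'(y)_x=k_n(x,y)_x$. Let $N_n=T_n+k_n'$. The compact operators $N_n(y)^*N_n(y)-N_n(y)N_n(y)^*$ and $(|N_n(y)|-1)_+$ vanish at each $x$, so they are zero.
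\end{proof}

\begin{theorem}\label{mainfam}
Let $\A$ have finite height and let $T\in B(H_{\A})$ be essentially normal. The following are equivalent:
\begin{enumerate}
\item $T$ is the sum of a normal and a compact operator.
\item The Breuer indices of $T$ vanish.
\item $T$ is admissible.
\end{enumerate}
In this case the set of normal operators in $T+K(H_{\A})$ is weakly contractible in the norm topology.
\end{theorem}

\begin{proof}
We know that (1) implies (2) and that (2) implies (3). Assume (3) and $\|T\|\le1$. For a suitable compact positive contraction $e$ the operator $(1-e)T$ satisfies the assumptions of Prop.\ \ref{unif} with $Y$ a point. This gives (1).

Let $N$ be a map from $S^j$ to the normal operators in $T+K(H_{\A})$. After rescaling, its values are contractions. Fix $y_0\in S^j$. Deform $N$ through $(1-te)N(y)$, $t\in[0,1]$, and then linearly to the constant map $(1-e)N(y_0)$. This extends $N$ to a family of contractions over the ball. If $e$ lies far enough out in a quasicentral approximate unit of $K(H_{\A})$, then $[e,N(y)]$ and $(1-e)(N(y)-N(y_0))$ are uniformly small. So $\nu$ is as small as we wish on the ball, and Prop.\ \ref{unif} with $F=S^j$ yields a normal extension.
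\end{proof}

For $\A=C(X)$ the theorem takes the following form.

\begin{cor}\label{famcor}
Let $X$ be a finite dimensional compact metrizable space. Let $(T_x)_{x\in X}$ be a $*$-strongly continuous family of bounded operators on $\ell^2$ such that $T_x^*T_x-T_xT_x^*$ is compact and depends continuously on $x$ in norm. Assume that $T_x-\lambda$ has index zero whenever it is Fredholm. Then there is a norm continuous family $(k_x)_{x\in X}$ of compact operators such that $T_x+k_x$ is normal for all $x$. The space of these families is weakly contractible.
\end{cor}

\section{Applications}
\label{appl}

In (I) and (II) the algebra $\A$ is separable and unital, and it is $\Z$-stable or of finite height. A class in $K_0(\A)$ is called infinitesimal if all normalized quasitraces vanish on it.

\medskip

(I) We determine the indices of normal Fredholm operators.

\begin{prop}\label{unitary}
An operator on $H_{\A}$ which is unitary modulo $K(H_{\A})$ is the sum of a normal and a compact operator if and only if its index is infinitesimal. A class in $K_0(\A)$ is the index of a normal Fredholm operator on $H_{\A}$ if and only if it is infinitesimal.
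\end{prop}

\begin{proof}
Let $T$ be unitary modulo $K(H_{\A})$. By (\ref{mf}) the number $\ind_{\bar\tau}(T-\lambda)$ equals $\tau(\ind T)$ for $|\lambda|<1$ and is zero for $|\lambda|>1$. By Lemma \ref{const} it also vanishes at those points of the unit circle where it is defined. So the first assertion follows from Theorems \ref{mainZ} and \ref{mainfam}. By the Stabilization Theorem every class in $K_0(\A)$ is the index of a partial isometry which is unitary modulo $K(H_{\A})$. Together with (\ref{mf}) this gives the second assertion.
\end{proof}

(II) Let $D$ be a regular selfadjoint operator on $H_{\A}$ with compact resolvents. Assume that there is a bounded selfadjoint $A$ such that $D+A$ is invertible, and let $P=1_{\ge0}(D+A)$. Let $u$ be a unitary which maps the domain of $D$ onto itself and for which $[D,u]$ extends to an element of $B(H_{\A})$. The Toeplitz operator
$$T_u=PuP+(1-P)$$
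is unitary modulo $K(H_{\A})$. By \cite[\S3.5]{wa}, which extends a result of Dai--Zhang \cite{dz}, its index is the noncommutative spectral flow of the path $(1-t)D+tuDu^*$ with respect to the trivializing operators $A$ and $uAu^*$.

\begin{cor}
The operator $T_u$ is the sum of a normal and a compact operator if and only if this spectral flow is infinitesimal.
\end{cor}

For a family over a finite dimensional base the condition means that the classical spectral flow vanishes at each point.

{\bf Example.} Let $D$ be the Dirac operator on $S^1\times T^2$ twisted by the flat line bundles on $T^2$. It is a family over the dual torus with vanishing odd index, so an operator $A$ exists \cite{mp}. Let $u$ be the coordinate function of $S^1$. Up to sign the spectral flow is the family index of the twisted Dirac operators on $T^2$, a nonzero class of rank zero. Hence no compact perturbation of $T_u$ is invertible, but there is one which is normal.

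\medskip

(III) Some assumption on $\A$ is needed in our theorems. Let $\A=K(\ell^2)+\bbbc1$, let $e\in K(\ell^2)$ be a projection of rank one and let $s$ be the unilateral shift. The operator
$$T=s\ten e+1\ten(1-e)$$
on $H_{\A}=\ell^2\ten\A$ is unitary modulo $K(H_{\A})$. Its index $-[e]$ is infinitesimal, so its Breuer indices vanish.

Suppose that $T+k$ is normal for some $k\in K(H_{\A})$. Write $k=k_0\ten1+k_1$ with $k_0\in K(\ell^2)$ and $k_1\in K(\ell^2\ten\ell^2)$. On the Hilbert space $\ell^2\ten\ell^2$ the operator $T+k$ is a compact perturbation of $s\ten e+(1+k_0)\ten(1-e)$. Choose $|\lambda|<1$ outside the countable spectrum of $1+k_0$. Then $T+k-\lambda$ is a normal Fredholm operator of index $-1$ on a Hilbert space, which is impossible.

\end{document}
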